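\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\spn}{\operatorname{span}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}
\title[Rainbow sets in two matroids]{How large must common independent sets be to guarantee a rainbow one?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$ sets which are independent in each of two matroids, we wish to choose distinct
elements, one from every set, so that the chosen set is again independent in both matroids.
For matchings in bipartite graphs, Aharoni and Berger conjectured that this is possible
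whenever the sets have size $n+1$. We show that for every pair of matroids and all large $n$,
sets of size $n+n^{59/60}$ suffice. This solves the matroid problem asymptotically, with a
power saving in the error term, and extends theorems of Pokrovskiy and of Munh\'a Correia,
Pokrovskiy and Sudakov on bipartite graphs. Neither matroid is required to be representable.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $N$ be matroids on the same finite ground set. A {\em common independent set} is
a set which is independent in both of them. Given sets $F_1,\ldots,F_n$, we think of $F_c$ as
the class of {\em color} $c$. A set is {\em rainbow} if its elements can be assigned to
distinct classes containing them, and it is {\em full} if moreover it has $n$ elements.
The matchings of a bipartite multigraph are the common independent sets of two partition
matroids, so rainbow matchings are a special case of these notions.

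The study of rainbow matchings originates in the problem of finding large partial transversals
in Latin squares. A Latin square of order $n$ is a decomposition of $K_{n,n}$ into $n$ perfect
matchings. Woolbright~\cite{W} and Brouwer, de Vries and Wieringa~\cite{BVW} found in it a
rainbow matching of size $n-\sqrt n$, and Montgomery~\cite{M} obtained the optimal bound $n-1$
for large $n$. Aharoni and Berger proposed the following generalization.

\begin{conjecture}[\cite{AB}]\label{conj:graph}
Any $n$ matchings of size $n+1$ in a bipartite multigraph have a full rainbow matching.
\end{conjecture}

After a sequence of linear bounds (see, e.g., \cite{ACH,KZ14}), Pokrovskiy~\cite{P} showed
that matchings of size $n+o(n)$ suffice. Munh\'a Correia, Pokrovskiy and Sudakov~\cite{CPS}
gave a short proof in which the error term is $O(n^{3/4})$.

Aharoni and Berger also conjectured (see~\cite{AKZ}) that the phenomenon persists for
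matroids: any $n$ disjoint common independent sets of size $n$ should have a rainbow common
independent set of size $n-1$. Let $g(n)$ be the least integer such that, for every pair of
matroids, any $n$ common independent sets of size $g(n)$ have a full rainbow common independent
set. The bound $g(n)\le n+1$ would imply both conjectures. For $n\geq 2$ we have
\[ n+1\le g(n)\le 2n-1. \]
For the lower bound take $n-1$ copies of one perfect matching of the cycle $C_{2n}$ and one
copy of the other. The upper bound is given by the greedy algorithm.

Two relaxations of the matroid problem are well understood. Kotlar and Ziv~\cite{KZ15} proved
that $2n-1$ sets of size $n$ give a rainbow common independent set of size $n$, and Aharoni,
Kotlar and Ziv~\cite{AKZ} proved that $n$ such sets give one of size $n-\sqrt n$. Both results
leave some colors unused, and we know of no published bound of the form $g(n)=(1+o(1))n$.
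We prove such a bound with a power saving.

\begin{theorem}\label{main}
For all sufficiently large $n$, any $n$ common independent sets of size at least $n+n^{59/60}$
in two arbitrary matroids have a full rainbow common independent set.
\end{theorem}

As in~\cite{CPS}, we find an almost full rainbow set that avoids a random reserve, and then use
the reserve for the last colors. In a graph the reserve is a set of vertices, and every edge
inside it stays available. In a matroid one can contract a set of elements, but a set which is
independent in the contraction may still span the elements that the last colors need. We
therefore build the reserve gradually, by random exchanges which are confined to smaller and
smaller parts of a rainbow set. Submodularity then shows that the later exchanges cannot undo
what the earlier ones have gained.

Section~\ref{sec:tools} collects three facts about matroids. Section~\ref{sec:flat} prepares
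the matroid $M$, Section~\ref{sec:process} builds the reserve in $N$, and
Section~\ref{sec:proof} completes the proof.

\vspace{4mm}
\noindent
{\bf Notation.}
We write $r_M$ and $\spn_M$ for the rank and the span in $M$, and put
$r_M(A\mid B)=r_M(A\cup B)-r_M(B)$. A set $A$ is {\em $M$-independent over $B$} if
$r_M(A\mid B)=|A|$; in this case $A$ and $B$ are disjoint. The name of the matroid is dropped
when it is clear. We abbreviate $(I\setminus\{a\})\cup\{b\}$ to $I-a+b$, and denote indicator
vectors by $\one_A$ and $\one_a$. An event holds {\em whp} if its probability tends to $1$ as
$n\to\infty$. All implicit constants are absolute.

\section{Exchanges in matroids}\label{sec:tools}

We use two classical results. The first is due to Brualdi~\cite{B}: if $I$ and $I'$ are
independent sets of equal size, then there is a bijection
$\psi:I\setminus I'\to I'\setminus I$ such that every set $I-a+\psi(a)$ is independent. The
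second is due to Edmonds~\cite{E}: a vector which lies in the independence polytopes of two
matroids is a convex combination of indicator vectors of common independent sets. The following
consequence of the rank axioms will often be applied without reference.

\begin{obs}\label{obs}
If $A$ is independent over $B$ and $C$ is any set, then one can delete at most
$|C\setminus B|$ elements from $A$ so that the rest is independent over $B\cup C$. In
particular, $B\cup C$ spans at most $|C\setminus B|$ elements of $A$.
\end{obs}

Our first lemma says that a large exchange still provides many single exchanges after the
underlying independent set has been slightly modified.

\begin{lemma}\label{stable}
Let $R$ and $I$ be independent sets with $|R\triangle I|\le L$. Let $A\subseteq R$, and let $B$
be disjoint from $R$ and independent over $R\setminus A$, with $|B|\ge|A|$. Then there is an
injection $\psi:A\to B$ such that, apart from at most $2L$ {\em exceptional} elements, every
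$b\in B$ lies outside $I$ and satisfies one of the following:
\begin{itemize}
\item $b=\psi(a)$ for some $a\in A\cap I$, and $I-a+b$ is independent;
\item $b\notin\psi(A)$, and $I+b$ is independent.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $B_1\subseteq B$ independent over $I\setminus A$ with
$|B\setminus B_1|\le|I\setminus R|$. Note that $B_1\cap I=\emptyset$. If $|B_1|<|A\cap I|$,
extend $(I\setminus A)\cup B_1$ to an independent set of size $|I|$ by elements of $A\cap I$;
at most $|I\setminus R|$ of them are needed. In either case we get $A_1\subseteq A\cap I$ such
that $|A\setminus A_1|\le L$, $|A_1|\le|B_1|$, and $I'=(I\setminus A_1)\cup B_1$ is
independent. Extend $I$ by a set $B_0\subseteq B_1$ to an independent set of size $|I'|$.
Brualdi's theorem for $I\cup B_0$ and $I'$ gives a bijection $\psi:A_1\to B_1\setminus B_0$,
which we extend arbitrarily to an injection on $A$. Only the elements of $B\setminus B_1$ and
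of $\psi(A\setminus A_1)$ can be exceptional.
\end{proof}

Exchanges which are valid one at a time need not be valid together. They can, however, be
carried out on average. Random exchanges with prescribed marginals were used for matroid
intersection by Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}; we only need a simple version.

\begin{lemma}\label{round}
Let $I$ be a common independent set of two matroids $M'$ and $N'$, and let $1\le k\le\ell$. Let
$a_1,\ldots,a_k\in I$, not necessarily distinct, let $b_1,\ldots,b_k\notin I$ be distinct, and
put $a_0=a_k$. Suppose that for every $i$ the set $I-a_i+b_i$ is $M'$-independent and the set
$I-a_{i-1}+b_i$ is $N'$-independent. Then there is a random common independent set $I'$ with
$|I'|=|I|$ and
\[ \Ex\,\one_{I'}=\one_I+\frac1\ell\sum_{i=1}^k(\one_{b_i}-\one_{a_i}). \]
\end{lemma}

\begin{proof}
Truncate both matroids to rank $|I|$. The right-hand side is a convex combination of the
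indicators of $I$ and the sets $I-a_i+b_i$, and also of $I$ and the sets $I-a_{i-1}+b_i$. By
Edmonds' theorem it is a convex combination of indicators of common independent sets. Its
coordinates sum to $|I|$, so all these sets have size $|I|$.
\end{proof}

The last lemma protects the reserve. Its point is that the lower bound does not depend on the
elements of $I\setminus Y$, however many there are.

\begin{lemma}\label{protect}
Let $I$ and $Y$ be subsets of one independent set, and let $S\subseteq Y\setminus I$. Then
every set $Z$ satisfies
\[ r(Z\mid I)\ge r(Z\mid Y\setminus S)-r(Z\mid Y). \]
\end{lemma}

\begin{proof}
By submodularity, $r(Z\cup I)+r(Z\cup Y)\ge|I\cup Y|+r(Z\cup(I\cap Y))$. Subtracting $|I|+|Y|$
gives $r(Z\mid I)+r(Z\mid Y)\ge r(Z\mid I\cap Y)$. Since $I\cap Y\subseteq Y\setminus S$, the
last quantity is at least $r(Z\mid Y\setminus S)$.
\end{proof}

\section{A closed flat in the first matroid}\label{sec:flat}

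We now fix the setting for the proof of Theorem~\ref{main}. Let $n$ be large and put
\[ s=\lceil n^{59/60}\rceil,\qquad d=\lceil n^{1/60}\rceil,\qquad
\sigma=\lfloor s/4\rfloor,\qquad \lambda=30d. \]
Thus $n=\Theta(d^{60})$, $s=\Theta(d^{59})$ and $n\le ds$. We may assume that $|F_c|=n+s$ for
all $c$. We may also assume that the classes are disjoint, after replacing shared elements by
copies which are parallel in both matroids.

Let $R_0$ be a rainbow common independent set with $|R_0|\le n-1$. It suffices to find a larger
one. We keep only the colors of $R_0$ and one further color, and aim to use all of these. Let
$E$ be the union of their classes, so $|E|\le2n^2$, and restrict both matroids to $E$. For every
color $c$ fix a set $U_c\subseteq F_c$ of size $s$ which is $N$-independent over $R_0$.

In this section we find a flat $H$ of $M$ with two properties. The colors that we shall move
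have many elements of $U_c$ in $H$, and almost every element outside $H$ can be made to fit in
$M$ by a few exchanges outside $H$.

Call a pair $(R,X)$ of subsets of $E$ {\em admissible} if
\begin{itemize}
\item $R$ is a rainbow set with the same colors as $R_0$, and $R\setminus R_0\subseteq X$;
\item $R\cup X$ is $M$-independent, and $R\cup R_0$ is $N$-independent.
\end{itemize}
A set $Q\subseteq R\setminus X$ is {\em closed} for $(R,X)$ if, for every color $c$ appearing in
$Q$, at least $s/2$ elements of $U_c$ lie in $\spn_M(Q\cup X)$. For $A\subseteq E$ let
$\mu(A)=|A\cap R_0|+|A|/n$, so that $\mu(A)\le 3n$. Choose an admissible pair $(R,X)$ and a set
$Q$ closed for it so as to maximize
\begin{equation}\label{objective}
\mu\big(\spn_M(Q\cup X)\big)-\lambda|X|.
\end{equation}
These three sets are fixed from now on, and we write
\[ H=\spn_M(Q\cup X),\qquad J_0=R\cup R_0. \]
The choice $R=R_0$, $X=Q=\emptyset$ shows that the maximum is nonnegative. Hence
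\begin{equation}\label{sizes}
|X|\le 3n/\lambda\le s/10\qquad\mbox{and}\qquad |J_0|\le n-1+|X|.
\end{equation}
For every color $c$, delete at most $|X|$ elements from $U_c$ to get a set $U'_c$ which is
$N$-independent over $J_0$. Similarly, delete at most $|X|$ elements from $F_c\setminus R_0$ to
get a set $F'_c$ which is $M$-independent over $X$. Note that $F'_c$ is disjoint from
$J_0\subseteq R_0\cup X$.

An {\em extension} is an admissible pair $(R',X')$ with $X\subseteq X'$,
$J_0\subseteq R'\cup R_0$ and $Q\subseteq R'\setminus X'$. Its {\em size} is $|X'\setminus X|$.

\begin{lemma}\label{insert}
For every $\theta\ge1$ and every extension $(R',X')$ of size at most $\theta$ there is a flat
$H'=H(R',X',\theta)$ of $M$, containing $Q\cup X'$, with the following properties.
\begin{itemize}
\item[$(i)$] $|H'\setminus H|\le2\lambda\theta n$ and $r_M(H')\le|Q|+|X|+3\lambda\theta$.
\item[$(ii)$] For every $b_0\in E\setminus(H'\cup R_0)$ there is a procedure with at most
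$n/\theta$ rounds. In round $i$ it names a new element $a_i\in R'\setminus(X'\cup Q)$ and offers
more than $s/2$ elements of $U_c$, where $c$ is the color of $a_i$. We pick any one of them as
$b_i$. If the procedure stops after $k\ge0$ rounds and
\[ R''=(R'\setminus\{a_1,\ldots,a_k\})\cup\{b_1,\ldots,b_k\},\qquad
X''=X'\cup\{b_0,\ldots,b_k\}, \]
then $R''\cup X''$ is $M$-independent.
\end{itemize}
\end{lemma}

We refer to this procedure as {\em inserting} $b_0$. If our picks keep $R''\cup R_0$
independent in $N$, then $(R'',X'')$ is again an extension, and the size has grown by at most
$n/\theta+1$.

\begin{proof}
Let $Q_0=R'\setminus X'$, which is a subset of $R_0$. Given $Q_j$, put
$H_j=\spn_M(Q_j\cup X')$, and let $Q_{j+1}$ consist of those elements of $Q_j$ whose color $c$
satisfies $|U_c\cap H_j|\ge s/2$. Since $Q$ is closed for $(R,X)$, induction gives
$Q\subseteq Q_j$ and $H\subseteq H_j$ for all $j$. Let $h$ be the first index with
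$|Q_h\setminus Q_{h+1}|\le\theta$. Then $h\le n/\theta$, and we set $H'=H_h$.

The pair $(R',X'\cup(Q_h\setminus Q_{h+1}))$ is admissible, the set $Q_{h+1}$ is closed for it,
and the corresponding flat is $H'$. The maximality of \eqref{objective} therefore gives
$\mu(H'\setminus H)\le2\lambda\theta$, and the first inequality in $(i)$ follows. As $R'\cup X'$
is $M$-independent, the set $Q_h\setminus Q$ is contained in $(H'\setminus H)\cap R_0$. Thus
$|Q_h|\le|Q|+2\lambda\theta$, and the second inequality follows from $r_M(H')=|Q_h|+|X'|$.

For $(ii)$, consider the nested bases $Q_j\cup X'$ of the flats
$H_0\supseteq\cdots\supseteq H_h$. If $b_0\notin H_0$, stop at once. Otherwise
$b_0\in H_j\setminus H_{j+1}$ for some $j<h$, so the circuit of $b_0$ in the basis of $H_j$
contains an element $a_1\in Q_j\setminus Q_{j+1}$. Replace $a_1$ by $b_0$ in the bases of
$H_0,\ldots,H_j$. They remain nested bases of these flats, and the differences between
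consecutive ones are unchanged. Since $a_1\notin Q_{j+1}$, for its color $c$ more than $s/2$
elements of $U_c$ lie outside $H_j$, and these are the elements offered. Repeat the same step
with the pick $b_1$ in place of $b_0$. The index $j$ decreases each time, so after $k\le h$
rounds we have $b_k\notin H_0$. Adding $b_k$ to the current basis of $H_0$ gives the
independent set $R''\cup X''$.
\end{proof}

\section{A random reserve in the second matroid}\label{sec:process}

In this section we modify $Q$ by a random process. Assume that $Q\ne\emptyset$, and identify
every element of $Q$ with its color. Let $M^\circ$ be the matroid on $E\setminus X$ in which a
set is independent if its intersection with $H$ is $M$-independent over $X$. Elements outside
$H$ are thus ignored by $M^\circ$; we make room for them in the next section.

For every $c\in Q$ we have $|U'_c\cap F'_c\cap H|\ge s/2-2|X|\ge\sigma$. Fix a subset $C_c$ of
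this intersection of size $\sigma$. Since $Q\cup X$ is a basis of $H$, there is a set
$P_c\subseteq Q$ of size $\sigma$ such that $(Q\setminus P_c)\cup C_c$ is
$M^\circ$-independent. Let $P$ be the Markov kernel on $Q$ which sends $c$ to a uniformly random
element of $P_c$. Every probability distribution $\nu$ on $Q$ satisfies
\begin{equation}\label{spread}
\|\nu P\|_2^2\le\|\nu P\|_\infty\le1/\sigma.
\end{equation}

\vspace{2mm}
\noindent
{\bf Alternating paths.}
The following construction is a version of the expansion argument of~\cite{W,BVW,AKZ}. Let
$\ell=\lceil2n/\sigma\rceil=O(d)$. For every $D\subseteq Q$ and every
$\bc=(c_1,\ldots,c_\ell)\in Q^\ell$ we fix sets $A_i$ and $B_i$ once and for all. Put
$A_0=\emptyset$, and for $i=1,\ldots,\ell$ choose
\begin{itemize}
\item $B_i\subseteq F'_{c_i}$ of size $|A_{i-1}\cap D|+\sigma$ which is $N$-independent over
$J_0\setminus(A_{i-1}\cap D)$;
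\item $A_i\subseteq Q$ of size $|B_i\cap H|$ such that $(Q\setminus A_i)\cup(B_i\cap H)$ is
$M^\circ$-independent.
\end{itemize}
The first choice is possible because $|F'_c|-|J_0|\ge s-2|X|\ge\sigma$ by \eqref{sizes}, and the
second because $B_i$ is $M$-independent over $X$.

Regard these $2\ell$ sets as disjoint copies. An element of some $B_i\setminus H$ is a
{\em hit}, and an element of some $A_i\setminus D$ is an {\em exit}. The hits, the exits and the
elements of $A_\ell\cap D$ are the {\em ends}. Any choice of bijections
$\varphi_i:A_i\to B_i\cap H$ and injections $\psi_i:A_{i-1}\cap D\to B_i$ splits the sets into
paths
\[ b_j,\quad a_j=\varphi_j^{-1}(b_j),\quad b_{j+1}=\psi_{j+1}(a_j),\quad
a_{j+1}=\varphi_{j+1}^{-1}(b_{j+1}),\quad\ldots \]
Exactly $\sigma$ paths start in each $B_i$, and every path finishes at its own end. So there
are $\ell\sigma$ ends, and at least half of them are hits or exits. If a path finishes at a hit
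$b_k$, we append to it a uniformly random element $a_k\in Q$. In all cases, the last element
$a_k$ of the path is called its {\em target}.

We shall apply Lemma~\ref{round} along a uniformly random path, at a time when the colors $c_i$
are unused. Afterwards some of them are used and equally many other colors have been released,
which again leaves us with $\ell$ unused colors. The expectation of the uniform distribution on
these $\ell$ colors will be, up to a small error, the probability distribution
\[ \omega_D(\bc)=\frac1\ell\sum_{i=1}^{\ell}\left[\Big(1-\frac{|B_i|}{\ell^2\sigma}\Big)\one_{c_i}
+\frac{1}{\ell^2\sigma}\Big(\one_{A_i}+\frac{|B_i\setminus H|}{|Q|}\one_Q\Big)\right]. \]
By Brouwer's fixed point theorem, there is a probability distribution $\pi_D$ on $Q$ with
\begin{equation}\label{fixed}
\pi_D=\big(\Ex\,\omega_D(\bc)\big)P,
\end{equation}
where the coordinates of $\bc$ are independent with distribution $\pi_D$. By \eqref{spread} we
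have $\|\pi_D\|_\infty\le1/\sigma$. A {\em $D$-label} consists of such a random $\bc$, a
uniformly random end for $\bc$, and the target. Its distribution does not depend on the maps
$\varphi_i$ and $\psi_i$.

\begin{claim}\label{layers}
There are sets $\emptyset=D_1\subseteq D_2\subseteq\cdots\subseteq D_{q+1}=Q$, with $q=O(d)$,
such that
\begin{itemize}
\item for $j<q$, the end of a $D_j$-label is a hit with probability less than $1/4$, and for
each $a\in D_{j+1}\setminus D_j$ it is an exit equal to $a$ with probability at least $1/(8n)$;
\item the end of a $D_q$-label is a hit with probability at least $1/4$.
\end{itemize}
\end{claim}

\begin{proof}
Suppose that $D_j$ is defined. If hits have probability at least $1/4$, put $q=j$ and
$D_{q+1}=Q$. Otherwise exits have probability at least $1/4$, and we obtain $D_{j+1}$ by adding
to $D_j$ all elements which occur as the exit with probability at least $1/(8n)$. Together they
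have probability at least $1/8$. Each of them accounts for at most $\ell$ of the $\ell\sigma$
ends, so there are at least $\sigma/8$ of them. Hence $q\le8n/\sigma+1$.
\end{proof}

\vspace{2mm}
\noindent
{\bf The process.}
Put
\[ m=d^{18},\qquad T=d^{27},\qquad L=4\ell qT=O(d^{29}). \]
We maintain sets $I\subseteq J$, starting from $I=Q$ and $J=J_0$. The set $I$ is rainbow and
$M^\circ$-independent and has its colors in $Q$, while $J$ is $N$-independent. The elements
which leave $I$ but stay in $J$ form the reserve.

The process runs through the {\em phases} $j=q,q-1,\ldots,1$, in this order. In phase $j$ we
write $D=D_j$ and $\pi=\pi_D$. A phase consists of $T$ {\em steps}, grouped into
{\em generations} of $m$ consecutive steps. Each step outputs $\ell$ colors that are missing
from $I$, and the $m\ell$ colors output by a generation form the {\em pool} of the next
generation of that phase. A step will change each of $I$ and $J$ in at most $4\ell$ elements, so
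that always $|I\triangle Q|\le L$ and $|J\triangle J_0|\le L$. Certain unlikely events are
called {\em accidents}; the first accident stops the process.

A step begins with $\ell$ {\em draws}, each of which produces a color $c\in Q$ and removes the
element $c$ from $I$. It is an accident if $c\notin I$. In the first generation of a phase we
sample $c$ from $\pi$ and delete it from $I$. In later generations we take a uniformly random
color $c'$ out of the remaining pool and choose $a\in P_{c'}$ uniformly. We sample $c$ from $\pi$
together with $(c',a)$, using a maximal coupling of $c$ and $a$ given the past. If $c\ne a$, we
delete $c$ from $I$. If $c=a$, we look for $b\in C_{c'}\setminus J$ such that $I-a+b$ is
$M^\circ$-independent and $J+b$ is $N$-independent, and replace $I$ and $J$ by these sets. It is
an accident if there is no such $b$. A draw which deletes $c$ without replacement is called
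{\em wasteful}.

Let $\bc$ be the sequence of the drawn colors. They are distinct and are missing from $I$. For
the sets $A_i,B_i$ belonging to $D$ and $\bc$, take the maps $\varphi_i$ given by
Lemma~\ref{stable} for $Q$ and $I$ in $M^\circ$, and the maps $\psi_i$ given by
Lemma~\ref{stable} for $J_0$ and $J$ in $N$. Then choose a uniformly random end, and consider
its path and target. It is an accident if the path contains an exceptional element or the target
is not in $I$.

Otherwise put $J^-=J\setminus(I\cap D)$, and let $N^\circ$ be the matroid in which a set is
independent if its union with $J^-$ is $N$-independent. The path satisfies the hypothesis of
Lemma~\ref{round} for $M^\circ$ and $N^\circ$. Indeed, $I-a_i+b_i$ is $M^\circ$-independent by
the choice of $\varphi_i$, or trivially if $b_i$ is a hit. The first element of the path can be
added to $J$ without losing $N$-independence, and for every later $b_i$ we have
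$a_{i-1}\in I\cap D$ and $J-a_{i-1}+b_i$ is $N$-independent. Let $I'$ be the random set given by
the lemma, and replace $(I,J)$ by $(I',I'\cup J^-)$. The step outputs the colors of the elements
of $I\setminus I'$, together with the colors $c_i$ that are still missing. As $|I'|=|I|$, these
are exactly $\ell$ colors.

We record two properties of the process.
\begin{itemize}
\item[(P1)] Only elements of $Q$ leave $I$, and they never return. An element leaves $J$ only
when it leaves $I$, and in phase $j$ only if it lies in $D_j$.
\item[(P2)] The sequence $\bc$, the end and the target of a step of phase $j$ form a
$D_j$-label, which is independent of everything that happened before this step.
\end{itemize}
After an accident we continue to sample the labels, so that (P2) holds for all $qT$ steps. Before
an accident every color is released at most once, by (P1). In particular, the colors in the
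remaining pool are distinct and are missing from $I$, so $I$ stays rainbow. Note also that
$|Q|-|I|$ is the number of wasteful draws. The fixed point equation \eqref{fixed} makes this
number much smaller than $T$.

\begin{lemma}\label{waste}
Whp there is no accident. The expected number of wasteful draws is $O(d^{41/2})$.
\end{lemma}

\begin{proof}
Condition on the past of a draw. We have $c\notin I$ with probability at most $L/\sigma$. Apply
Lemma~\ref{stable} in $M^\circ$ to $P_{c'}$ and $C_{c'}$, and note that $J$ spans at most $L$
elements of $C_{c'}$ in $N$. It follows that a suitable $b$ exists for all but at most $3L$ of
the $\sigma$ choices of $a$. After the draws, at most $4\ell L$ of the $\ell\sigma$ paths contain
an exceptional element. On any other path the target lies in $I$, unless it was appended to a
hit, in which case it misses $I$ with probability at most $L/|Q|\le L/\sigma$. So each step has
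an accident with conditional probability at most $\varepsilon=O(\ell L/\sigma)$, and
$qT\varepsilon=O(L^2/\sigma)=O(1/d)$.

The first generations contain $qm\ell=O(d^{20})$ draws in total. Now consider two consecutive
generations of a phase. Let $\nu_t$ be the uniform distribution on the output of the $t$-th step
of the earlier one; if the process stops before this output is produced, put
$\nu_t=\Ex\,\omega_D(\bc)$. A uniformly random path meets $B_i$ with probability
$|B_i|/(\ell\sigma)$ and passes through any given element of $A_i$ with probability
$1/(\ell\sigma)$. Lemma~\ref{round}, the definition of $\omega_D$ and \eqref{fixed} therefore give
\[ \big\|\Ex[\nu_tP\mid\mbox{earlier steps}]-\pi\big\|_1\le2\varepsilon. \]
The vectors $\nu_tP-\Ex[\nu_tP\mid\mbox{earlier steps}]$ are martingale differences, and by
\eqref{spread} their squared Euclidean norms have expectation at most $1/\sigma$. By
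orthogonality and the Cauchy--Schwarz inequality, $\nu=\frac1m\sum_t\nu_t$ satisfies
\[ \Ex\|\nu P-\pi\|_1\le\sqrt{n/(m\sigma)}+2\varepsilon. \]
If the later generation takes place, then $\nu$ is the uniform distribution on its pool. The pool
is emptied in a uniformly random order, which we may imagine to be completed after an accident.
Let $\nu'$ be the uniform distribution on the last $k$ colors in this order. Sampling without
replacement has no larger variance than sampling with replacement, so \eqref{spread} gives
$\Ex\|\nu'P-\nu P\|_1\le\sqrt{n/(k\sigma)}$. The draw made when $k$ colors remain is wasteful
with conditional probability at most $\|\nu'P-\pi\|_1$. Summing over $k\le m\ell$, we see that
the expected proportion of wasteful draws in this generation is
$O(\sqrt{d/m}+\varepsilon)=O(d^{-17/2})$. There are at most $qT\ell=O(d^{29})$ draws, and the
lemma follows.
\end{proof}

\section{Proof of the upper bound}\label{sec:proof}

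From now on $I$ and $J$ denote the final sets of the process. If $Q=\emptyset$, there are no
steps, and we put $q=L=0$, $I=\emptyset$ and $J=J_0$. The set $I\cap H$ is $M$-independent over
$X$ and lies in the span of $Q\cup X$. Consequently, for every extension $(R',X')$,
\begin{equation}\label{glue}
(I\cap H)\cup\big((R'\cup X')\setminus Q\big)\quad\mbox{is $M$-independent.}
\end{equation}

The elements of $I\setminus H$ are hits, and we first make room for them in $M$. It is important
to do this without looking at the reserve. Let $\theta_1=d^{49}$. Starting from the extension
$(R,X)$, go through all steps whose end is a hit, in order. If the hit lies in the flat that
Lemma~\ref{insert} assigns to $\theta_1$ and the current extension $(R',X')$, call it
{\em lost}. Otherwise insert it. In each round of the insertion pick uniformly at random, with
fresh randomness, among the offered elements of $U'_c$ which are not spanned in $N$ by
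$R'\cup R_0$ and the earlier picks. The size of the extension never exceeds
\[ L'=qT(n/\theta_1+1)=O(d^{39}). \]
So Lemma~\ref{insert} remains applicable, and every pick is made from at least
$s/2-|X|-L'\ge\sigma$ elements. Denote the final extension by $(R^*,X^*)$.

Now add the picks to $J$ in the order in which they were made, {\em rejecting} those which are
spanned in $N$ by the set built so far. Call the result $J^*$, and put
\[ I^*=\big(I\cap(H\cup X^*)\big)\cup\big((R^*\setminus Q)\cap J^*\big). \]

\begin{lemma}\label{almost}
The set $I^*$ is a rainbow common independent set, and whp it misses at most $d^{21}$ colors.
\end{lemma}

\begin{proof}
The two parts of $I^*$ are rainbow and have no color in common. The set is $M$-independent by
\eqref{glue}, and it is $N$-independent because $I^*\subseteq J^*$. By (P1) we have
$J_0\setminus Q\subseteq J^*$. Hence the number of missing colors is at most one more than the
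total number of wasteful draws, lost hits and rejected picks.

Since $\|\pi_D\|_\infty\le1/\sigma$, a given element is the hit of a given step with probability
at most $\ell\cdot\frac1\sigma\cdot\frac1{\ell\sigma}=\sigma^{-2}$. By (P2) this bound holds
conditionally on the earlier hits and picks. Hits lie outside $H$, so by
Lemma~\ref{insert}$(i)$ the expected number of lost hits is at most
$qT\cdot2\lambda\theta_1n/\sigma^2=O(d^{20})$.

Next condition on the entire process of Section~\ref{sec:process} and on the earlier picks. A
pick is uniform on at least $\sigma$ elements of a set which is $N$-independent over $J_0$, and
at most $L+L'$ of them would be rejected. So the expected number of rejected picks is at most
$L'(L+L')/\sigma=O(d^{19})$. Lemma~\ref{waste} and Markov's inequality finish the proof.
\end{proof}

Let $\Xi$ record which steps end in a hit, the elements that occur as these hits, and all the
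picks. Thus $\Xi$ determines $(R^*,X^*)$. Call a step of phase $j$ {\em useful} if either $j<q$
and its end is not a hit, or $j=q$ and its end is a hit. We say that $\Xi$ is {\em typical} if
every phase has at least $T/8$ useful steps. By Claim~\ref{layers}, (P2) and Chernoff's
inequality, $\Xi$ is typical whp. The next lemma shows that the reserve serves any set
determined by $\Xi$.

\begin{lemma}\label{reserve}
There is an absolute constant $\gamma>0$ with the following property. Condition on a typical
value of $\Xi$, and fix a set $Z$ with $r_N(Z\mid J_0\setminus Q)\ge s/2$. Then with probability
at least $1-e^{-\gamma d^{24}}$, either there is an accident or
$r_N(Z\mid I^*)\ge\gamma d^{24}$.
\end{lemma}

\begin{proof}
For $A\subseteq Q$ let
\[ \kappa(A)=r_N(Z\mid J_0\setminus A)=r_N\big(Z\cup(J_0\setminus A)\big)-|J_0|+|A|. \]
This function is submodular, and adding an element to $A$ raises it by $0$ or $1$. If
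$\kappa(\emptyset)\ge s/4$, then $r_N(Z\mid I^*)\ge s/4-L-L'$ and we are done. Otherwise, as
$\kappa(Q)\ge s/2$, there is an index $j$ with $\kappa(D_{j+1})-\kappa(D_j)\ge s/(4q)$.

Let $V_t$ be the union of $D_j$ and the set of elements that left $I$ before the $t$-th step of
phase $j$, and let $V_{T+1}$ be the corresponding set at the end of this phase. Since
$|V_t\setminus D_j|\le L$, we have
\[ \kappa(V_t\cup D_{j+1})-\kappa(V_t)\ge s/(4q)-L\ge s/(5q). \]
By submodularity, the set $\Gamma_t$ of all $a\in D_{j+1}\setminus V_t$ with
$\kappa(V_t+a)>\kappa(V_t)$ has at least $s/(5q)$ elements.

By (P2) the later labels are independent of the process up to the end of step $t$, and the picks
depend on the process only through the hits. So, given the earlier steps, conditioning on $\Xi$
affects step $t$ only by specifying whether its end is a hit, and which element is hit. If the
step is useful, its target therefore lies in $\Gamma_t$ with conditional probability at least
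$|\Gamma_t|/(8n)$. For $j<q$ this follows from Claim~\ref{layers}, and for $j=q$ the target is
uniform on $Q$. Unless there is an accident, Lemma~\ref{round} then removes the target from $I$
with probability at least $1/\ell$. Hence, in every useful step, with conditional probability at
least
\[ \frac{s}{40qn\ell}=\Omega(d^{-3}), \]
either an accident has occurred by the end of the step or $\kappa(V_{t+1})>\kappa(V_t)$. There
are at least $d^{27}/8$ useful steps. By Chernoff's inequality, with probability
$1-e^{-\Omega(d^{24})}$ there is an accident or $\kappa(V_{T+1})-\kappa(V_1)=\Omega(d^{24})$.

It remains to see that this gain survives. Put $Y=J_0\setminus V_1$ and
$S=V_{T+1}\setminus V_1$. By (P1), the elements that left $J$ before phase $j$ lie in $V_1$. As
the phases run in decreasing order, those that left afterwards lie in $D_j\subseteq V_1$. Thus
both $Y$ and $I^*$ are contained in the $N$-independent set $J^*$. Moreover
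$S\subseteq Y\setminus I^*$, since the elements of $S$ belong to $Q$ and have left $I$. Now
Lemma~\ref{protect} gives $r_N(Z\mid I^*)\ge\kappa(V_{T+1})-\kappa(V_1)$.
\end{proof}

We can now add the missing colors one at a time.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\theta_2=\lfloor s/(10\lambda)\rfloor$ and $K=d^{21}(n/\theta_2+1)=O(d^{23})$. Consider all
extensions $(R',X')$ with $|R'\triangle R^*|+|X'\triangle X^*|\le3K$. They have size at most
$L'+3K\le\theta_2$. For each of them and each color $c$ define
\[ Z(R',X',c)=F_c\setminus\big(H(R',X',\theta_2)\cup R_0\big). \]
The family of these sets is determined by $\Xi$, and has $e^{O(d^{23}\log n)}$ members. Since
$F_c$ is $M$-independent, Lemma~\ref{insert}$(i)$ shows that each member $Z$ has size at least
$n+s-1-|Q|-|X|-3\lambda\theta_2$. Since $F_c$ is also $N$-independent, \eqref{sizes} gives
\[ r_N(Z\mid J_0\setminus Q)\ge|Z|-|J_0|+|Q|\ge s-2|X|-3\lambda\theta_2\ge s/2. \]
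By Lemmas~\ref{waste}, \ref{almost} and~\ref{reserve} and the union bound, we can fix an outcome
in which $I^*$ misses at most $d^{21}$ colors and
\begin{equation}\label{room}
r_N(Z\mid I^*)>K\quad\mbox{for every member $Z$ of the family.}
\end{equation}

We maintain a rainbow $N$-independent set $W$ and an extension $(R',X')$ such that
\begin{equation}\label{invariant}
R'\setminus(X'\cup Q)\ \subseteq\ W\ \subseteq\ (I\cap H)\cup\big((R'\cup X')\setminus Q\big).
\end{equation}
By \eqref{glue}, such a set $W$ is $M$-independent as well. Initially $W=I^*$ and
$(R',X')=(R^*,X^*)$; the first inclusion holds because $R_0\setminus Q\subseteq J^*$. We shall
make at most $d^{21}$ insertions with parameter $\theta_2$. So at most $K$ elements are ever
added to $W$, and the current extension is always one of those considered above.

Suppose that $W$ misses a color $c$. By \eqref{room}, some $b_0\in Z(R',X',c)$ is not spanned by
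$W$ in $N$. Insert $b_0$. In round $i$ pick an offered element $b_i$ which is not spanned in $N$
by $J_0\cup R'\cup W\cup\{b_0,\ldots,b_{i-1}\}$. This is possible, because the latter set has at
most $L+L'+K$ elements outside $J_0$, whereas the offer contains more than $s/2-|X|$ elements
which are $N$-independent over $J_0$. The insertion thus produces a new extension. By
\eqref{invariant} the named elements $a_1,\ldots,a_k$ belong to $W$, and we replace them by
$b_0,b_1,\ldots,b_k$. The new set is $N$-independent and satisfies \eqref{invariant} for the new
extension. It is rainbow, and its colors are $c$ and the colors of $W$.

In the end no color is missing, so we have found a rainbow common independent set of size
$|R_0|+1$. Hence a largest rainbow common independent set is full.
\end{proof}

\section{Concluding remarks and open problems}

Since the sets in Theorem~\ref{main} may be repeated, common bases can be mixed in any prescribed
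proportions. More precisely, let $B_1,\ldots,B_k$ be common bases of two matroids of large rank
$r$, and let $m_1,\ldots,m_k$ be nonnegative integers with sum at most $r-r^{59/60}$. Then there
are disjoint sets $A_i\subseteq B_i$ with $|A_i|=m_i$ whose union is independent in both
matroids. The loss does not depend on $k$.

The exact conjectures of Aharoni and Berger are not settled by our result. We have not optimized
the exponent $59/60$, but the argument needs $s$ to exceed a large power of $n/s$, so a
substantial improvement seems to require a different approach. A natural next goal is the bound
$g(n)\le n+O(\sqrt n)$, which would match the order of the error term in the theorem of Aharoni,
Kotlar and Ziv.

Our proof uses a maximizer of \eqref{objective} and a fixed point in \eqref{fixed}, and we have
not shown how to compute them efficiently. It would be interesting to find the rainbow set of
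Theorem~\ref{main} in polynomial time when the matroids are given by independence oracles.

\end{document}
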